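# Sharp Moser–Trudinger inequalities for non-homogeneous elliptic operators on $\mathbb R^n$: the exact range of orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a non-homogeneous elliptic operator on $\mathbb R^n$ with constant coefficients and order $\alpha<n$, whose symbol is bounded below in modulus by $c|\xi|^\alpha$. For $\alpha\ge n/2$, Fontana and Morpurgo proved a sharp Moser–Trudinger inequality under the single condition $\|Pu\|_{n/\alpha}\le1$, and they raised the question of removing the restriction on $\alpha$. We show that the true threshold is $\alpha\ge(n-1)/2$, endpoint included. Below it even local $L^1$ bounds can fail, for instance for $\Box^2-\Delta^3$ on $\mathbb R^{14}$. We find all the exceptional low orders, and we prove that the same threshold governs operators of arbitrary real order. The positive results rest on an endpoint estimate for Fourier transforms of bounded rational functions.

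**Table of contents**

1. Introduction
   - *Theorem 1: Inequalities for differential operators*
   - *Theorem 2: Inequalities for operators of real order*
   - *Theorem 3: Integrability of fundamental solutions*
   - *Corollary 4: Sobolev inequalities*
2. Fundamental solutions and the Moser–Trudinger inequality
3. Proof of Theorem 3(a)
4. Counterexamples, and proof of Theorem 3(b)
5. Proofs of Theorems 1 and 2 and of Corollary 4

## 1. Introduction

On a domain of finite measure, a function whose derivatives of order $\alpha$ lie in $L^{n/\alpha}$ is exponentially integrable. The best exponential constants were found by Moser [Mo] for $\alpha=1$, by Adams [A] for the higher order gradients, and by Fontana and Morpurgo [FM1] for general elliptic operators.

On all of $\mathbb R^n$, a dilation shows that no such inequality can hold for a homogeneous operator $P$ if only $\|Pu\|_{n/\alpha}$ is controlled. Lower order terms destroy the dilation invariance. One may therefore ask whether *any* lower order term restores the inequality, provided that it does not make the symbol smaller.

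We use the convention $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and write $F^\vee$ for the inverse transform. Functions are complex valued, $n\ge2$, and
$$q=\frac n{n-\alpha}.$$
Let $P=\sum_{|k|\le\alpha}a_k\partial^k$ have constant complex coefficients and symbol $p(\xi)=\sum a_k(i\xi)^k$. Assume that for some $c>0$
$$|p(\xi)|\ge c|\xi|^\alpha,\qquad \xi\in\mathbb R^n.\tag{1}$$
Then $P$ is elliptic, and $\alpha$ is even if $n\ge3$. With $p_\alpha$ the principal symbol, put
$$K=(1/p)^\vee,\qquad g=(1/p_\alpha)^\vee,\qquad A_P=\frac1n\int_{S^{n-1}}|g(\omega)|^q\,d\omega.\tag{2}$$
The inequality in question is
$$\int_E\exp\Big[\frac1{A_P}|u(x)|^{q}\Big]dx\le C(1+|E|),\qquad \|Pu\|_{n/\alpha}\le1,\tag{3}$$
where $E$ is any set of finite measure. No condition is placed on the support of $u$ or on $\|u\|_{n/\alpha}$.

Fontana and Morpurgo showed that (3) holds whenever $K\in L^q(\{|x|\ge1\})$; see [FM2, Corollary 4] and [FM3, Theorem 7]. Using the Hausdorff–Young inequality, they verified this condition for every non-homogeneous $P$ satisfying (1) with $\alpha\ge n/2$ [FM3, Theorem 11]. The earlier statement [FM2, Theorem 15(b)] asks only that $p(\xi)\ne0$ for $\xi\neq0$, and it is noted in [FM3] that this is not enough.

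For $\alpha<n/2$ we have $q<2$, and the size of $1/p$ no longer controls the $L^q$ norm of $K$. After the proof of [FM2, Theorem 15] the authors treat the case in which the lower order part is itself elliptic. They also suggest that a finer study of $K$ might remove the restriction $\alpha\ge n/2$ altogether.

Our first theorem settles this question. Let $\Box=-\partial_1^2+\partial_2^2+\dots+\partial_n^2$.

**Theorem 1.** *Let $\alpha$ be even, $2\le\alpha<n$. Let $\mathcal P_{n,\alpha}$ be the set of non-homogeneous differential operators of order $\alpha$ with constant coefficients which satisfy (1).*

*(a) If $n\le2\alpha+1$ or $\alpha=2$, then every $P\in\mathcal P_{n,\alpha}$ satisfies (3) for all $u\in W^{\alpha,n/\alpha}(\mathbb R^n)$. The same holds in every dimension if $\alpha=4$ and $p$ is real valued. If $|E|>0$, the constant $A_P^{-1}$ cannot be increased.*

*(b) There are no other cases. If $n\ge2\alpha+2$, then the operators*
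$$P=\Box+i(-\Delta)^{\alpha/2}\quad(\alpha\ge4),\qquad\qquad P=\Box^2+(-\Delta)^{\alpha/2}\quad(\alpha\ge6)\tag{4}$$
*belong to $\mathcal P_{n,\alpha}$, and for every ball $B$*
$$\sup\Big\{\int_B|u|\,dx:\ u\in C_c^\infty(\mathbb R^n),\ \|Pu\|_{n/\alpha}\le1\Big\}=+\infty.\tag{5}$$

Thus in (b) the inequality fails for every exponential constant. This happens even though the second operator in (4) has real coefficients, is self-adjoint, and dominates $(-\Delta)^{\alpha/2}$.

The threshold is seen more clearly when the order varies continuously. For real $\alpha\in(0,n)$ we call $p$ an *admissible symbol of order $\alpha$* if it satisfies (1) and
$$p(\xi)=|\xi|^\alpha\,\frac{N(\xi)}{D(\xi)},$$
where $N$ and $D$ are elliptic polynomials of the same degree with no zeros in $\mathbb R^n\setminus\{0\}$. The principal symbol $p_\alpha$ is obtained by keeping the top degree terms of $N$ and $D$, and $K,g,A_P$ are defined by (2).

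Let $\operatorname{ord}$ denote the order of vanishing at $0$. By (1), $\operatorname{ord}N\le\operatorname{ord}D$. We say that $p$ is *non-homogeneous at the origin* if $\operatorname{ord}N<\operatorname{ord}D$. The symbols of the operators in $\mathcal P_{n,\alpha}$ are of this kind, with $N=p$ and $D=|\xi|^\alpha$. The Fourier multiplier $P$ with symbol $p$ is a bijection of the space
$$\mathcal S_0=\{u:\ \hat u\in C_c^\infty(\mathbb R^n\setminus\{0\})\},$$
which is dense in $L^t$ for $1<t<\infty$.

**Theorem 2.** *Let $0<\alpha<n$.*

*(a) If $\alpha\ge\frac{n-1}2$ and $p$ is admissible, then (3) holds on $\mathcal S_0$ if and only if $p$ is non-homogeneous at the origin. In that case the constant $A_P^{-1}$ is sharp.*

*(b) If $\alpha<\frac{n-1}2$, there is an admissible symbol, non-homogeneous at the origin, for which (5) holds with $\mathcal S_0$ in place of $C_c^\infty$.*

Both theorems depend on the following result on fundamental solutions.

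**Theorem 3.** *(a) Let $p$ be admissible of order $\alpha$ and non-homogeneous at the origin. Then*
$$K\in L^s(\{|x|\ge1\})\qquad\text{for all }\ s\ge\max\Big\{\frac n{n-\alpha},\ \frac{2n}{n+1}\Big\}.$$

*(b) For every $\alpha\in(0,n)$ and every $s\in(1,\frac{2n}{n+1})$ there is such a symbol with $K\notin L^s(\{|x|\ge1\})$.*

The two exponents in (a) coincide exactly when $\alpha=\frac{n-1}2$. The second is the critical exponent for the Fourier transform of the indicator function of a ball (Herz [H]), and that transform does *not* belong to $L^{2n/(n+1)}$. The endpoint holds here because $|\xi|^\alpha/p$ concentrates near a cone as $\xi\to0$, and the normals to a cone fill only a negligible set of directions. For differential operators this endpoint is precisely the case $n=2\alpha+1$.

The same dichotomy appears below the critical Sobolev exponent.

**Corollary 4.** *For the operators of Theorem 1(a), and for the non-homogeneous operators of Theorem 2(a),*
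$$\|u\|_{\frac{nt}{n-\alpha t}}\le C_t\|Pu\|_t,\qquad u\in\mathcal S_0,\quad 1<t<\frac n\alpha.\tag{6}$$
*For the operators (4), and for a suitable operator as in Theorem 2(b), inequality (6) fails for all $t<n/\alpha$ close enough to $n/\alpha$.*

Several tools in the proofs are well known.

- The $L^2$ decay of Fourier transforms of functions of bounded variation is classical; see [BG] and its references.
- Bounding the number of monotonicity intervals of algebraic functions is the idea behind the stationary set method [BGZZ].
- Sorting points according to the first large derivative of a polynomial is a standard device in oscillatory integrals [ACK].
- Decompositions into plates are familiar from the cone multiplier problem [Moc].
- The counterexamples use the usual dispersive estimate.

The scope of the paper is limited in two respects. It answers one question left open in [FM2], a narrower matter than the main theorem of that paper, and both the constant $A_P^{-1}$ and the passage from $K$ to (3) are due to Fontana and Morpurgo. Also, for $n\ge2\alpha+2$ we do not obtain a test on the symbol which decides (3) for each individual operator. The only such criterion proved here is Lemma 6, which is a condition on $K$.

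## 2. Fundamental solutions and the Moser–Trudinger inequality

Throughout this section $p$ is admissible of order $\alpha$. Fix $\eta\in C_c^\infty(\{|\xi|<1\})$ equal to $1$ near $0$, and let
$$K_0=(\eta/p)^\vee.$$
By (1), $\eta/p\in L^1$. Hence $K_0$ is bounded and continuous, and it tends to $0$ at infinity.

The function $(1-\eta)/p$ is a symbol of order $-\alpha$, and $(1-\eta)(1/p-1/p_\alpha)$ is a symbol of order $-\alpha-1$. The function $(\eta/p_\alpha)^\vee$ is bounded, and $g$ is homogeneous of degree $\alpha-n$ and smooth off the origin. By the standard kernel estimates [S, Chapter VI], $K-K_0$ is rapidly decreasing at infinity, and for some $\epsilon_0>0$
$$K(x)=g(x)+O(|x|^{\alpha-n+\epsilon_0}),\qquad |x|\le2.\tag{7}$$
In particular $K$ is bounded on $\{|x|\ge1\}$, and $K\in L^s(\{|x|\ge1\})$ if and only if $K_0\in L^s(\mathbb R^n)$.

We have $u=K*Pu$ for $u\in\mathcal S_0$. If $P$ is a differential operator, this holds for all Schwartz functions.

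We use the following result, which is [FM2, Corollary 4] and [FM3, Theorem 7].

> Let $k$ be a real kernel with $k(x)=\gamma(x/|x|)|x|^{\alpha-n}+O(|x|^{\alpha-n+\epsilon})$ for $|x|\le1$, where $\gamma\in L^q(S^{n-1})$. Suppose that $k\in L^q\cap L^\infty(\{|x|\ge1\})$, and let $A=\frac1n\int_{S^{n-1}}|\gamma|^q$. Then there is $C$ such that, whenever $\|f\|_{n/\alpha}\le1$ and $|E|<\infty$,
> $$\int_E\exp\big[A^{-1}|k*f|^q\big]\,dx\le C(1+|E|).\tag{8}$$

**Lemma 5.** *Let $1<s<\infty$ and $1\le t\le\infty$, and let $B$ be a ball. If*
$$\|u\|_{L^t(B)}\le C\|Pu\|_{s'}\qquad\text{for all }u\in\mathcal S_0,$$
*then $K_0\in L^s$.*

**Proof.** Since $P$ commutes with translations, the hypothesis holds for every translate of $B$. Given $f\in\mathcal S_0$, let $u=K_0*f$. Then $u\in\mathcal S_0$ and $Pu=\eta^\vee*f$. Also $u=u*\vartheta$, where $\vartheta$ is a fixed Schwartz function with $\hat\vartheta=1$ on the unit ball. Therefore
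$$|K_0*f(0)|\le C\sup_x\|u\|_{L^1(B+x)}\le C\|f\|_{s'}.$$
By duality there is $G\in L^s$ with $(K_0-G)*f(0)=0$ for all $f\in\mathcal S_0$. The Fourier transform of $K_0-G$ is then supported at the origin, so $K_0-G$ is a polynomial. Since $K_0\to0$ at infinity and $G\in L^s$, this polynomial is zero. ///

**Lemma 6.** *(i) If $K_0\in L^q$, then (3) holds on $\mathcal S_0$, and on $W^{\alpha,n/\alpha}(\mathbb R^n)$ when $P$ is a differential operator. The constant $A_P^{-1}$ is sharp if $|E|>0$.*

*(ii) If $K_0\notin L^q$, then (5) holds with $\mathcal S_0$ in place of $C_c^\infty$. When $P$ is a differential operator, it also holds as stated.*

**Proof.** Part (ii) is Lemma 5 with $s=q$ and $t=1$, together with the density of $C_c^\infty$ in the Schwartz space.

For (i), apply (8) to $k=|K|$ and $f=|Pu|$, which is allowed by (7). This gives (3) on $\mathcal S_0$, and on the Schwartz space for differential operators. Density and Fatou's lemma extend it to $W^{\alpha,n/\alpha}$.

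For sharpness we use the customary test functions [A], [FM1]. Suppose that the exponential integral over $E$ is bounded on $\mathcal S_0$ with a constant $\gamma$ in place of $A_P^{-1}$. Since $K\in L^1+L^q$, convolution with $K$ maps $L^{n/\alpha}$ continuously into $L^1_{\rm loc}$. By density and Fatou's lemma, the same bound therefore holds for $u=K*f$ whenever $\|f\|_{n/\alpha}\le1$. After a translation we may assume that $0$ is a density point of $E$.

Let
$$f_\epsilon(y)=\overline{g(-y)}\,|g(-y)|^{q-2}\,\chi_{\{\epsilon<|y|<1\}},\qquad \Lambda=\|f_\epsilon\|_{n/\alpha}^{n/\alpha}=nA_P\log\frac1\epsilon,$$
with $f_\epsilon(y)=0$ where $g(-y)=0$. For $|x|\le\epsilon/2$ and $\epsilon<|y|<1$, (7) gives
$$K(x-y)=g(-y)+O(\epsilon|y|^{\alpha-n-1})+O(|y|^{\alpha-n+\epsilon_0}).$$
Since $|f_\epsilon(y)|\le C|y|^{-\alpha}$, it follows that $K*f_\epsilon(x)=\Lambda+O(1)$. Hence $u=K*f_\epsilon/\|f_\epsilon\|_{n/\alpha}$ satisfies $|u|^q\ge\Lambda-C$ on $\{|x|\le\epsilon/2\}$. Its exponential integral over $E$ is at least $c\,\epsilon^{n(1-\gamma A_P)}$, which forces $\gamma\le A_P^{-1}$. ///

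## 3. Proof of Theorem 3(a)

### Overview and preliminary lemmas

In this section $p$ is non-homogeneous at the origin. Constants may depend on $p$ and $n$. Let
$$m=\frac DN,\qquad q_0=\frac{2n}{n+1},\qquad \mathcal A=\{\tfrac12\le|\xi|\le2\}.$$
By (1), $m$ is bounded. Choose a smooth $\psi$, supported in the interior of $\mathcal A$, with $\sum_{j\in\mathbb Z}\psi(2^j\xi)=1$ for $\xi\neq0$. Put
$$F_r(\xi)=\psi(\xi)|\xi|^{-\alpha}m(r\xi).$$
Since $\psi(\xi/r)/p(\xi)=r^{-\alpha}F_r(\xi/r)$, we have
$$\big\|\big(\psi(\cdot/r)/p\big)^\vee\big\|_s=r^{\,n-\alpha-n/s}\,\|F_r^\vee\|_s.\tag{9}$$
The main estimate is the following.

**Proposition 7.** *There are $\epsilon,C>0$ such that $\|F_r^\vee\|_{q_0}\le Cr^\epsilon$ for all small $r$.*

We estimate $F_r^\vee$ on the shells $\Sigma_R=\{R\le|x|\le2R\}$, $R\ge1$. Bounded variation alone gives $O(1)$ on each shell, which is not enough. To gain a power of $r$, we cut the region where $F_r$ is not small into thin plates lying along a cone. The transform of each plate is essentially carried by a narrow cylinder around its normal, and these cylinders cover only a small part of $\Sigma_R$. The gain then comes from Hölder's inequality, in the form
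$$\|G\|_{L^{q_0}(U)}\le|U|^{\frac1{2n}}\|G\|_{L^2(U)}.\tag{10}$$

Call a measurable set $S\subseteq\mathcal A$ *tame* if every line meets it in at most $C$ intervals, with $C$ independent of $r$ and of all other small parameters. A set defined by a bounded number of polynomial inequalities of bounded degree is tame. So is the intersection of a tame set with a convex set. Write $\pi_v$ for the orthogonal projection onto $v^\perp$.

**Lemma 8.** *Let $S$ be tame and contained in a box $T$. Let $F=F_r\chi_S$ and $b=\sup_{\xi\in S}|m(r\xi)|$. Then for $v\ne0$*
$$\|F(\cdot-v)-F\|_1\le Cb\,|v|\,|\pi_vT|,\tag{11}$$
*where $|\pi_vT|$ is the $(n-1)$-dimensional measure. Moreover,*
$$\|F^\vee\|_{L^2(\Sigma_R)}\le Cb\,R^{-1/2},\qquad \|F^\vee\|_{L^{q_0}(\Sigma_R)}\le Cb.\tag{12}$$

**Proof.** On any line, the real and imaginary parts of $m(r\,\cdot)$ are rational functions of bounded degree. The intersection of $S$ with the line therefore splits into a bounded number of intervals on which both are monotone. The factor $\psi|\xi|^{-\alpha}$ has uniformly bounded variation on lines. Hence the total variation of $F$ on any line is at most $Cb$.

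In one variable, $\int|F(t-h)-F(t)|\,dt\le|h|\operatorname{Var}F$. Integrating over the lines parallel to $v$ which meet $T$ gives (11).

For $x\in\Sigma_R$ some coordinate satisfies $n^{-1/2}\le|x_j|/R\le2$, so $\sum_j|e^{ix_j/R}-1|^2\ge c$. Apply Plancherel's theorem, the bound $\|F\|_\infty\le Cb$, and (11) with $T=[-2,2]^n$. With $e_j$ the coordinate vectors, this gives
$$\int_{\Sigma_R}|F^\vee|^2\le C\sum_j\|F(\cdot-e_j/R)-F\|_2^2\le\frac{Cb^2}R.$$
The second estimate in (12) now follows from (10). ///

We also need an elementary sublevel estimate. If $w$ is a fixed real polynomial, then
$$\big|\{\xi\in\mathcal A:\ |w(\xi)|\le t,\ |\nabla w(\xi)|\ge\mu\}\big|\le C\,t/\mu.\tag{13}$$
Indeed, at each point of this set some $|\partial_jw|$ is at least $\mu/\sqrt n$. On a line parallel to $e_j$, the set where $|w|\le t$ and $|\partial_jw|\ge\mu/\sqrt n$ consists of boundedly many intervals, each of length at most $2\sqrt n\,t/\mu$.

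The next lemma contains the gain.

**Lemma 9.** *Let $w$ be a fixed real homogeneous polynomial. Let $\rho>0$ be small and $\lambda=\rho^{1/(4n)}$. If $S$ is a tame subset of*
$$\{\xi\in\mathcal A:\ |w(\xi)|\le\rho^2,\ |\nabla w(\xi)|\ge\lambda\},$$
*then $F=F_r\chi_S$ satisfies*
$$\|F^\vee\|_{L^{q_0}(\Sigma_R)}\le C\rho^{3/(8n^2)}\qquad\text{for all }R\ge1.$$

**Proof.** *Step 1: small shells.* By (13), $\|F\|_2^2\le C\rho^2/\lambda$. If $R\le\rho^{-2+1/n}$, then (10) and Plancherel's theorem give
$$\|F^\vee\|_{L^{q_0}(\Sigma_R)}\le C(R\rho^2/\lambda)^{1/2}\le C\rho^{3/(8n)}.$$
From now on we assume $R>\rho^{-2+1/n}$.

*Step 2: the plates.* Divide the faces of $[-1,1]^n$ into equal cubes of side between $\rho/2$ and $\rho$, and consider the open cones over these cubes. They are convex and disjoint, and they cover $\mathbb R^n$ up to a null set. Each meets $\mathcal A$ in a set of measure comparable to $\rho^{n-1}$. Let $\Gamma_1,\dots,\Gamma_J$ be those which meet $S$.

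By homogeneity, and because $\rho$ is much smaller than $\lambda$, we have $|w|\le C\rho$ and $|\nabla w|\ge c\lambda$ throughout $\Gamma_i\cap\mathcal A$. Thus (13) gives $J\rho^{n-1}\le C\rho/\lambda$, that is,
$$J\le C\rho^{2-n}/\lambda.\tag{14}$$

Let $\omega_i$ be the unit vector in the direction of some point of $S\cap\Gamma_i$, and let $\nu_i=\nabla w(\omega_i)/|\nabla w(\omega_i)|$. If $\xi\in S\cap\Gamma_i$ and $\omega=\xi/|\xi|$, then
$$|\omega-\omega_i|\le C\rho,\qquad |w(\omega)|+|w(\omega_i)|\le C\rho^2.$$
Taylor's formula gives $|\nabla w(\omega_i)\cdot(\omega-\omega_i)|\le C\rho^2$. Euler's identity gives $|\nabla w(\omega_i)\cdot\omega_i|\le C\rho^2$. Consequently
$$|\nu_i\cdot\xi|\le C\rho^2/\lambda\qquad\text{on }S\cap\Gamma_i.$$
In particular, $\omega_i$ is within $C\rho$ of a unit vector $e\perp\nu_i$. So $S\cap\Gamma_i$ lies in a box $T_i$ with side $C$ along $e$, side $C\rho^2/\lambda$ along $\nu_i$, and side $C\rho$ in the remaining $n-2$ directions.

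For $v\perp\nu_i$, the measure of $\pi_vT_i$ is at most the total area of the faces of $T_i$ parallel to $\nu_i$. This area is at most $C\rho^{n-1}/\lambda$. Writing $F_i=F\chi_{\Gamma_i}$, we obtain from (11)
$$\|F_i(\cdot-v)-F_i\|_1\le C|v|\,\rho^{n-1}/\lambda,\qquad v\perp\nu_i.\tag{15}$$

*Step 3: averaging along the plates.* Put
$$\theta=\rho^{1-1/n},\qquad \tau=\frac1{\theta R}<\rho.$$
Fix a Schwartz function $\Phi$ on $\mathbb R^{n-1}$ with $\int\Phi=1$ and with $\hat\Phi$ supported in the unit ball. Identifying $\nu_i^\perp$ isometrically with $\mathbb R^{n-1}$, define
$$G_i(\xi)=\int_{\nu_i^\perp}F_i(\xi-\tau v)\Phi(v)\,dv,\qquad H=\sum_{i=1}^J(F_i-G_i).$$
The function $G_i^\vee$ vanishes outside the cylinder $\{\operatorname{dist}(x,\mathbb R\nu_i)\le\theta R\}$. Let $U$ be the part of $\Sigma_R$ covered by these $J$ cylinders. Then $F^\vee=H^\vee$ on $\Sigma_R\setminus U$, and by (14)
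$$|U|\le CJ\theta^{n-1}R^n\le C\rho^{1/n}\lambda^{-1}R^n=C\rho^{3/(4n)}R^n.$$
By (10) and (12),
$$\|F^\vee\|_{L^{q_0}(U)}\le C\rho^{3/(8n^2)}.\tag{16}$$

*Step 4: the remainder.* By (14) and (15),
$$\|H\|_1\le CJ\tau\rho^{n-1}/\lambda\le C\,\frac{\rho^{1/n}}{\lambda^2R}.$$
Next we show that $H$ is bounded. Let $d_i(\xi)=\operatorname{dist}(\xi,\Gamma_i\cap\mathcal A)$. Since $\tau<\rho$ and $\Phi$ decays rapidly,
$$|G_i(\xi)|\le C\big(1+d_i(\xi)/\rho\big)^{-n}.$$
For $t\ge1$, at most $Ct^{n-1}$ indices satisfy $d_i(\xi)\le t\rho$. Summing over dyadic values of $t$ gives $\sum_i|G_i|\le C$, and so $\|H\|_\infty\le C$.

By (10) and Plancherel's theorem,
$$\|F^\vee\|_{L^{q_0}(\Sigma_R\setminus U)}\le CR^{1/2}\big(\|H\|_1\|H\|_\infty\big)^{1/2}\le C\rho^{1/(2n)}\lambda^{-1}=C\rho^{1/(4n)}.$$
Together with (16) and Step 1, this proves the lemma. ///

### Proof of Proposition 7

Let $\kappa=\operatorname{ord}N$. Let $h$ be the real or the imaginary part of the degree $\kappa$ component of $N$, chosen so that $h\not\equiv0$. Since $\operatorname{ord}D\ge\kappa+1$, on $\mathcal A$ we have
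$$|N(r\xi)|\ge r^\kappa\big(|h(\xi)|-Cr\big),\qquad |D(r\xi)|\le Cr^{\kappa+1}.$$
Define
$$\epsilon_0^*=r^{1/2},\qquad \epsilon_{k+1}^*=(\epsilon_k^*)^{1/(8n)}\quad(0\le k<\kappa).$$
For small $r$, on the tame set $S_*=\{\xi\in\mathcal A:|h(\xi)|>\epsilon_0^*\}$ we have $|m(r\xi)|\le Cr^{1/2}$.

The rest of $\mathcal A$ is covered by the sets
$$T_\beta=\big\{\xi\in\mathcal A:\ |\partial^\beta h|\le\epsilon^*_{|\beta|},\ \ |\nabla\partial^\beta h|\ge\epsilon^*_{|\beta|+1}\big\},\qquad |\beta|<\kappa.$$
To see this, let $M_k(\xi)=\max_{|\beta|=k}|\partial^\beta h(\xi)|$. The function $M_\kappa$ is a positive constant, so it exceeds $\epsilon_\kappa^*$ for small $r$. If $M_0(\xi)\le\epsilon_0^*$, take the least $k$ with $M_{k+1}(\xi)>\epsilon_{k+1}^*$. Then $M_k(\xi)\le\epsilon_k^*$, and $\xi\in T_\beta$ for some $\beta$ of length $k$. If $\kappa=0$, then $S_*=\mathcal A$.

Taking successive differences, we partition $\mathcal A$ into $S_*$ and tame sets $S_\beta\subseteq T_\beta$. On $S_*$ we apply (12). On $S_\beta$ we apply Lemma 9 with $w=\partial^\beta h$ and $\rho^2=\epsilon^*_{|\beta|}$, so that $\lambda=\epsilon^*_{|\beta|+1}$. We obtain an exponent $\epsilon'>0$ such that
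$$\|F_r^\vee\|_{L^{q_0}(\Sigma_R)}\le Cr^{\epsilon'},\qquad R\ge1.\tag{17}$$
By (13), after decreasing $\epsilon'$ we also have $\|F_r^\vee\|_\infty\le C\|F_r\|_1\le Cr^{\epsilon'}$. This takes care of the ball $\{|x|\le1\}$.

It remains to treat the distant shells. The polynomial $N$ has no zeros off the origin. By the Łojasiewicz inequality [BCR, §2.6], there is $L\ge0$ such that $|N(\xi)|\ge c|\xi|^L$ for $|\xi|\le1$. A derivative of $m$ of order $j$ is a polynomial divided by $N^{j+1}$. So the derivatives of $F_r$ up to order $n+1$ are $O(r^{-L(n+2)})$, and
$$|F_r^\vee(x)|\le Cr^{-L(n+2)}|x|^{-n-1}.$$
The $L^{q_0}$ norm of $F_r^\vee$ on $\{|x|\ge r^{-L(n+2)-1}\}$ is therefore $O(r)$. Only $O(\log\frac1r)$ dyadic shells remain, and (17) applies to each of them. The proposition follows for any $\epsilon<\min\{\epsilon',1\}$. ///

### Proof of Theorem 3(a)

Since $K_0$ is bounded, it suffices to take $s=\max\{q,q_0\}$. The functions $F_r^\vee$ are uniformly bounded, so Proposition 7 gives $\|F_r^\vee\|_s\le Cr^{\epsilon q_0/s}$. Also $n-\alpha-n/s\ge0$. By (9), the series
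$$\sum_{j\ge j_0}\big(\psi(2^j\cdot)/p\big)^\vee$$
converges absolutely in $L^s$. Its sum differs from $K_0$ by a Schwartz function. Hence $K_0\in L^s$. ///

## 4. Counterexamples, and proof of Theorem 3(b)

We test $K_0$ against a wave which lives on a thin curved layer in frequency and has had time to disperse.

Write $\xi=(\xi_1,\xi')$ and $y=(y_2,y'')\in\mathbb R^{n-1}$. Let $a(y)=\prod_{j=2}^na_0(y_j)$, where $a_0\in C_c^\infty((1,2))$ is nonnegative and not identically zero. We use two phases, each with an associated integer $d$:
$$\varphi(y)=|y|^2\quad(d=n-1),\qquad\qquad \varphi(y)=\frac{|y''|^2}{2y_2}\quad(d=n-2).$$
Let
$$I(\tau,z)=\int e^{i(\tau\varphi(y)+z\cdot y)}a(y)\,dy.$$
By Plancherel's theorem, $\|I(\tau,\cdot)\|_2$ does not depend on $\tau$. The one-dimensional estimate
$$\Big|\int e^{i(\tau y^2+zy)}a_0(y)\,dy\Big|\le C|\tau|^{-1/2},$$
applied in $d$ of the variables, gives $\|I(\tau,\cdot)\|_\infty\le C|\tau|^{-d/2}$. Hence
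$$\|I(\tau,\cdot)\|_{s'}\le C|\tau|^{-d(\frac1s-\frac12)},\qquad 1<s\le2.\tag{18}$$

Let $b$ be a Schwartz function on $\mathbb R$ such that $b^\vee$ is even, nonnegative, not identically zero, and supported in $\{1\le|x|\le2\}$. Then $b$ is even. Since the Poisson kernel has a positive Fourier transform,
$$\int_{\mathbb R}\frac{b(t)}{t^2+\mu^2}\,dt>0\qquad\text{for all }\mu>0.\tag{19}$$

**Lemma 10.** *Let $p$ be admissible. Let $\ell=\ell(r)\le r$ and $\sigma=\ell\delta$, where $\delta=\delta(r)\to0$ as $r\to0$. Suppose that the limit*
$$\Psi(t,y)=\lim_{r\to0}\frac{r^\alpha}{p\big(\ell\varphi(y)+\sigma t,\ ry\big)}$$
*exists for $t\in\mathbb R$ and $y\in\operatorname{supp}a$, and that $\iint b(t)a(y)\Psi(t,y)\,dt\,dy\ne0$. Then for $1<s\le2$ and small $r$,*
$$\|K_0\|_s\ge c\,r^{-\alpha}(\sigma r^{n-1})^{1-\frac1s}\,\delta^{-d(\frac1s-\frac12)}.\tag{20}$$

**Proof.** Define a Schwartz function $f$ by
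$$\hat f(\xi)=b\Big(\frac{\xi_1-\ell\varphi(\xi'/r)}\sigma\Big)\,a(\xi'/r).$$
Then
$$f(x)=c_n\,\sigma r^{n-1}\,b^\vee(\sigma x_1)\,I(\ell x_1,rx').$$
On the support of $f$, the quantity $|\ell x_1|$ is comparable to $1/\delta$. So (18) gives
$$\|f\|_{s'}\le C(\sigma r^{n-1})^{\frac1s}\,\delta^{\,d(\frac1s-\frac12)}.$$
On the other hand,
$$K_0*f(0)=(2\pi)^{-n}\sigma r^{n-1}\iint b(t)a(y)\,\frac\eta p\big(\ell\varphi(y)+\sigma t,\ ry\big)\,dt\,dy.$$
Here $|ry|\ge r$, so $r^\alpha/p$ is bounded by (1). By dominated convergence, $|K_0*f(0)|\ge c\,\sigma r^{n-1-\alpha}$ for small $r$. Now (20) follows from $|K_0*f(0)|\le\|K_0\|_s\|f\|_{s'}$. ///

**Proposition 11.** *If $n\ge2\alpha+2$ and $P$ is one of the operators (4), then $K_0\notin L^s$ for some $s>q$.*

**Proof.** After a rotation, the symbol of $\Box$ is $Q(\xi)=2\xi_1\xi_2-|\xi''|^2$. The two symbols are then $Q+i|\xi|^\alpha$ and $Q^2+|\xi|^\alpha$. Both are non-homogeneous, have degree $\alpha$, and satisfy (1).

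Take $\varphi(y)=|y''|^2/(2y_2)$ and $\ell=r$. At the point $\xi=(r\varphi(y)+\sigma t,\ ry)$ we have
$$Q(\xi)=2r^2\delta\,ty_2,\qquad \frac{|\xi|}r\to W(y):=\big(\varphi(y)^2+|y|^2\big)^{1/2}.$$
For the first operator choose $\delta=r^{\alpha-2}$, and for the second choose $\delta=r^{\alpha/2-2}$. These tend to $0$ because $\alpha\ge4$ and $\alpha\ge6$ respectively. The two limits are
$$\Psi=\frac1{2ty_2+iW^\alpha}\qquad\text{and}\qquad\Psi=\frac1{4t^2y_2^2+W^\alpha}.$$
The even part in $t$ of the first is $-iW^\alpha/(4t^2y_2^2+W^{2\alpha})$. So in both cases (19) shows that Lemma 10 applies.

We have $q<2$. For $s=q$, the right side of (20) equals $c\,\delta^{\,\mu}$, where
$$\mu=\frac\alpha n-(n-2)\Big(\frac12-\frac\alpha n\Big)=\frac{\alpha(n-1)}n-\frac{n-2}2.$$
Since $\alpha\le\frac{n-2}2$, we have $\mu\le-\frac{n-2}{2n}<0$. Thus the right side of (20) is a negative power of $r$ when $s=q$. The exponent depends continuously on $s$, so it remains negative for some $s>q$. Letting $r\to0$ gives $\|K_0\|_s=\infty$. ///

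### Proof of Theorem 3(b)

For an integer $M\ge3$, let
$$p(\xi)=|\xi|^\alpha\,\frac{|\xi|^{2M}+(\xi_1-|\xi'|^2)^2}{|\xi|^{2M}}.$$
This symbol is admissible, and $\operatorname{ord}N=2<2M=\operatorname{ord}D$.

Take $\varphi(y)=|y|^2$, $\ell=r^2$ and $\delta=r^{M-2}$, so that $\sigma=r^M$. Then
$$\Psi(t,y)=\frac{|y|^{2M-\alpha}}{|y|^{2M}+t^2},$$
and Lemma 10 applies by (19). It gives
$$\|K_0\|_s\ge c\,r^{-\alpha+(n+1)(1-\frac1s)}\ r^{(M-2)(\frac{n+1}2-\frac ns)}.$$
If $s<\frac{2n}{n+1}$, then $\frac{n+1}2-\frac ns<0$. For $M$ large the total exponent of $r$ is negative, and so $K_0\notin L^s$. ///

## 5. Proofs of Theorems 1 and 2 and of Corollary 4

We first deal with the exceptional orders. For these the layer on which $p$ is small is too thick for its curvature to matter.

**Lemma 12.** *Let $P\in\mathcal P_{n,\alpha}$. Suppose that $\alpha=2$, or that $\alpha=4$ and $p$ is real valued. Then $K_0\in L^q$.*

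**Proof.** If $p(0)\ne0$, then $K_0$ is a Schwartz function. So assume that $p(0)=0$, and let $p_j$ be the component of $p$ of degree $j$. We claim that there are orthogonal coordinates $\xi=(\zeta,\vartheta)\in\mathbb R^k\times\mathbb R^{n-k}$, with $k\ge1$, such that:

- every monomial $\zeta^\beta\vartheta^\gamma$ of $p$ satisfies $2|\beta|+|\gamma|\ge\alpha$;
- the sum $p^*$ of the monomials with $2|\beta|+|\gamma|=\alpha$ satisfies $p^*(\zeta,0)\ne0$ for $\zeta\ne0$.

If $\alpha=2$, then $p_1\not\equiv0$, and it suffices to let $\vartheta$ range over the real kernel of $p_1$.

If $\alpha=4$ and $p$ is real, then $p$ has constant sign off the origin, and we may suppose $p\ge0$. Its lowest component is nonnegative, so it has even degree. As $p$ is not homogeneous, this component is $p_2$. Let $\vartheta$ range over the kernel of $p_2$. The nonnegative polynomial $p(0,\vartheta)$ has no terms of degree at most two, hence it has no cubic terms. The claim follows, with $p^*(\zeta,0)=p_2(\zeta)$.

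As $r\to0$, the polynomials $r^{-\alpha}p(r^2\zeta,r\vartheta)$ converge to $p^*$. By (1), $|p^*(\zeta,\vartheta)|\ge c|\vartheta|^\alpha$. Together with the second property above, this shows that $p^*$ vanishes only at the origin.

Choose $\tilde\psi\in C_c^\infty(\mathbb R^n\setminus\{0\})$ with $\sum_j\tilde\psi(4^j\zeta,2^j\vartheta)=1$ off the origin. For small $r$, the functions $r^\alpha\tilde\psi(\zeta,\vartheta)/p(r^2\zeta,r\vartheta)$ form a bounded set in $C_c^\infty$. Rescaling gives
$$\Big\|\Big(\frac{\tilde\psi(\zeta/r^2,\vartheta/r)}{p(\zeta,\vartheta)}\Big)^\vee\Big\|_q\le Cr^{-\alpha}\,r^{(n+k)(1-\frac1q)}=Cr^{k\alpha/n}.$$
This is summable over $r=2^{-j}$, $j\ge j_0$, and so $K_0\in L^q$. ///

**Proof of Theorem 1.** The condition $n\le2\alpha+1$ is equivalent to $q\ge\frac{2n}{n+1}$. In this range $K_0\in L^q$ by Theorem 3(a). In the other cases of part (a), the same follows from Lemma 12. Lemma 6(i) now gives (a).

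For the operators (4), Proposition 11 gives $K_0\notin L^s$ for some $s>q$. Since $K_0$ is bounded, $K_0\notin L^q$. Lemma 6(ii) gives (b). ///

**Proof of Theorem 2.** (a) If $p$ is non-homogeneous at the origin, apply Theorem 3(a) and Lemma 6(i).

Conversely, suppose that $\operatorname{ord}N=\operatorname{ord}D=\kappa$, and let $N_\kappa,D_\kappa$ be the components of degree $\kappa$. Define $F_r$ as in Section 3. As $r\to0$, $F_r$ converges boundedly and almost everywhere to the nonzero function $\psi|\xi|^{-\alpha}D_\kappa/N_\kappa$.

Suppose that $K_0\in L^q$. The kernels $\psi(\cdot/r)^\vee$ are bounded in $L^1$ and tend to $0$ in $L^q$. Approximating $K_0$ in $L^q$ by functions in $L^1$, we get $\psi(\cdot/r)^\vee*K_0\to0$ in $L^q$. By (9) with $s=q$, this says that $F_r^\vee\to0$ in $L^q$, a contradiction. Hence $K_0\notin L^q$, and (3) fails by Lemma 6(ii).

(b) If $\alpha<\frac{n-1}2$, choose $s$ with $q<s<\frac{2n}{n+1}$. The symbol given by Theorem 3(b) has $K_0\notin L^s$, and therefore $K_0\notin L^q$. Apply Lemma 6(ii). ///

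**Proof of Corollary 4.** In the positive cases $K\in L^q(\{|x|\ge1\})$, and $|K(x)|\le C|x|^{\alpha-n}$ for $|x|\le1$ by (7). Thus $K$ belongs to weak $L^q$. Inequality (6) then follows from $u=K*Pu$ and the weak type form of Young's inequality.

For the operators (4), and for the operator just constructed in the proof of Theorem 2(b), there is $s_1>q$ with $K_0\notin L^{s_1}$. Since $K_0$ is bounded, $K_0\notin L^s$ for all $s\in(q,s_1]$. By Lemma 5, (6) fails for $t=s'$, that is, for all $t\in[s_1',n/\alpha)$. ///
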